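\documentclass[aps,pra,onecolumn,nofootinbib,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{result}{Main Result}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Q}{\mathrm{Q}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\LS}{\mathrm{L}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\abl}{abl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Almost classical correlations suffice to exclude post-quantum theories\\ in the graph-theoretical approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nogueira, Vieira and Terra Cunha showed that the Exclusivity Principle (EP) forbids every post-quantum behavior, provided that all quantum behaviors occur in Nature. We show that, for experiments that can be repeated independently, a far weaker premise is enough. It suffices that Nature realize the behaviors in one level, however high, of the Lov\'asz--Schrijver hierarchy, which descends from the quantum set to the classical one. Behaviors in level $r$ violate no noncontextuality inequality whose graph has independence number at most $r+1$, even when arbitrarily many of them are wired together. Nevertheless, given these behaviors, the EP enforces exactly the quantum bound on every graph. The statement becomes false in the classical limit of the hierarchy, and also if only one copy of the experiment is used. The proof shows that Schrijver's number, and every fixed level of the hierarchy, regularizes to the Lov\'asz number under strong graph powers. We also show that self-duality alone does not characterize quantum correlations.
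\end{abstract}

\maketitle

\section{Introduction}

Quantum theory sets precise limits on the correlations between measurement outcomes, but its formalism offers no physical reason for them. Since Popescu and Rohrlich showed that no-signaling is too weak to supply one~\cite{PR}, several stronger principles have been studied, among them Information Causality~\cite{IC}, Macroscopic Locality~\cite{ML} and Local Orthogonality~\cite{LO}. This paper concerns the Exclusivity Principle (EP), according to which the probabilities of pairwise exclusive events add up to at most one~\cite{Cabello13}.

We work in the framework of Cabello, Severini and Winter~\cite{CSW}. An experiment is described by a finite graph $G$ whose vertices are events, with $x\sim y$ when $x$ and $y$ are exclusive. A behavior is the vector $p$ of the probabilities of these events. The classical set $\NC(G)$ is the convex hull of the indicator vectors of independent sets. The quantum set $\Q(G)$ consists of the vectors $p_x=\tr(\rho\Pi_x)$, where $\rho$ is a state and the projectors satisfy $\Pi_x\Pi_y=0$ for $x\sim y$. A behavior outside $\Q(G)$ is post-quantum. The set $\mathrm E_1(G)$ consists of the behaviors whose sum over every clique is at most one. For weights $w\ge0$, the maxima of $\langle w,p\rangle=\sum_xw_xp_x$ over $\NC(G)$ and $\Q(G)$ are the independence number $\alpha(G,w)$ and the Lov\'asz number $\vartheta(G,w)$. We omit $w$ when all weights equal one.

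These three sets are convex corners: nonempty compact convex sets of nonnegative vectors that are closed under decreasing coordinates. The anti-blocker of a set $A$ is $\abl A=\{b\ge0:\langle a,b\rangle\le1\ \forall a\in A\}$. Convex corners with nonempty interior satisfy $\abl\abl A=A$. Writing $\bar G$ for the complement of $G$, one has~\cite{GLS,Knuth}
\begin{equation}\label{duality}
\abl\Q(\bar G)=\Q(G),\qquad \abl\NC(\bar G)=\mathrm E_1(G).
\end{equation}

Independent experiments with behaviors $p$ on $G$ and $p'$ on $G'$ form a joint experiment with behavior $p\otimes p'$. Its graph is the disjunctive product $G*G'$, in which two pairs are adjacent when they are adjacent in at least one coordinate. Yan~\cite{Yan} observed that the pairs $(x,x)$ form a clique of $G*\bar G$. Hence the EP requires
\begin{equation}\label{yan}
\langle p,p'\rangle\le1
\end{equation}
whenever $p$ is accessible on $G$ and $p'$ is accessible on $\bar G$.

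Amaral, Terra Cunha and Cabello~\cite{ATC} deduced that, given $\Q(\bar G)$, the EP selects $\Q(G)$. Ac\'in, Fritz, Leverrier and Sainz~\cite{AFLS} proved a counterpart for hypergraph scenarios. Nogueira, Vieira and Terra Cunha (NVT)~\cite{NVT} formulated the argument for arbitrary correlation sets. Their main result is that each post-quantum behavior forbids some quantum behavior, so that the EP excludes all post-quantum behaviors if all quantum behaviors are accessible. Cabello~\cite{Cabello19,Cabello26} argues for $\Q(G)$ using many independent copies and a maximality assumption, under which all quantum behaviors are again present.

Some premise about accessible behaviors is necessary. Navascu\'es noticed that certain post-quantum behaviors satisfy the EP for any number of copies (see Refs.~\cite{AFLS,Sainz}). On the other hand, assuming the whole quantum set takes for granted much of what one hopes to explain. Within the single-copy argument this cannot be avoided: by Eq.~\eqref{duality}, no convex corner smaller than $\Q(\bar G)$ has anti-blocker $\Q(G)$. The closest earlier result on a smaller set is due to Ac\'in, Duan, Roberson, Sainz and Winter~\cite[Thm.~8]{ADRSW}. In the present language, they showed that quantum behaviors with nonnegative Gram matrices, used against one copy, enforce only the weaker constraint given by Schrijver's variant $\vartheta^-$ of the Lov\'asz number.

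In this work we apply Yan's construction to many copies of the experiment under test. We find that the quantum set in the premise of NVT can then be replaced by any member of a sequence of sets that decreases to the classical one, with no weakening of the conclusion.

\section{Results}

We first define the $r$-classical behaviors and show how little contextuality they can produce (Proposition~\ref{weak}). The technical core is Proposition~\ref{core}: on strong graph powers, every quantum behavior becomes $r$-classical after a subexponential loss. This gives a graph-theoretical consequence (Corollary~\ref{shannon}) and the Main Result. Finally, Propositions~\ref{limit} and~\ref{selfdual} show that two natural further weakenings of our premises fail.

Throughout, $A\succeq B$ means that $A-B$ is positive semidefinite, while $\le$ and $\ge$ are entrywise. The all-ones matrix is $J$, the indicator vector of a vertex $x$ is $e_x$, and $Y_x$ is row $x$ of a matrix $Y$.

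A \emph{certificate} for a behavior $p$ on $G$ is a real symmetric matrix $Y$ such that
\begin{equation}\label{cert}
Y\succeq pp^{T},\qquad Y_{xx}=p_x,\qquad Y_{xy}=0\ \text{ for }x\sim y.
\end{equation}
A behavior is quantum if and only if it has a certificate~\cite{LS}. Indeed, a quantum realization gives $Y_{xy}=\operatorname{Re}\tr(\rho\Pi_x\Pi_y)$. Conversely, a Gram decomposition of $\left(\begin{smallmatrix}1&p^T\\p&Y\end{smallmatrix}\right)$ gives a state vector and one vector per event, on whose span one projects.

The ratio $Y_{xy}/p_x$ is the real part of the weak value of $\Pi_y$ post-selected on the event $x$~\cite{AAV}. Classically it would be a conditional probability. In quantum theory it can be negative, which is a signature of contextuality~\cite{Pusey}. We consider behaviors for which such conditioning yields legitimate behaviors $r$ times in succession.

\begin{definition}
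Let $\LS_0(G)=\Q(G)$. A behavior $p$ belongs to $\LS_{r+1}(G)$ if it has a certificate $Y$ such that, for every vertex $x$,
\begin{equation}\label{cond}
Y_x\in p_x\,\LS_r(G)\qquad\text{and}\qquad p-Y_x\in(1-p_x)\,\LS_r(G).
\end{equation}
We call the elements of $\LS_r(G)$ \emph{$r$-classical}.
\end{definition}

This is the semidefinite hierarchy of Lov\'asz and Schrijver~\cite{LS}, started at $\Q(G)$. We record some of its standard properties.

\begin{lemma}\label{basic}
Each $\LS_r(G)$ is a convex corner, and $\NC(G)\subseteq\LS_{r+1}(G)\subseteq\LS_r(G)$. An $r$-classical behavior on an induced subgraph remains $r$-classical when extended by zeros. If $p\in\LS_r(G)$ vanishes on $x$ and on all neighbors of $x$, then $p+e_x\in\LS_r(G)$.
\end{lemma}

\begin{proof}
Compactness and convexity follow by induction, since certificates are bounded and Eqs.~\eqref{cert} and~\eqref{cond} are closed convex conditions on $(p,Y)$. Writing $p=Y_x+(p-Y_x)$ then gives $\LS_{r+1}\subseteq\LS_r$.

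Adjoin an impossible event $\bot$ and a certain event $\top$, to which every behavior gives the values $0$ and $1$. Let $\varphi:V(H)\to V(G)\cup\{\bot,\top\}$ send each edge of a graph $H$ either to an edge of $G$ or to a pair containing $\bot$. We claim that $p\in\LS_r(G)$ implies $p\circ\varphi\in\LS_r(H)$. Extend a certificate of $p$ symmetrically by $Y_{\bot y}=0$ and $Y_{\top y}=p_y$. This pads $Y-pp^T$ with zeros, so $(Y_{\varphi(y)\varphi(y')})_{y,y'}$ is a certificate for $p\circ\varphi$. Each conditional behavior required of it in Eq.~\eqref{cond} has the form $p'\circ\varphi$, where $p'$ is either $p$ or a conditional behavior of $p$. The claim follows by induction on $r$.

Suitable choices of $\varphi$ extend by zeros, add $e_x$, produce any deterministic noncontextual behavior, or set any group of coordinates to zero. Together with convexity, the last operation gives closure under decreasing coordinates.
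\end{proof}

A small set of behaviors would not be a weak premise if it could simulate quantum theory. We therefore examine what can be built from $\LS_r$. A \emph{coarse-graining} from $G$ to $H$ assigns a clique $C_y$ of $G$, possibly empty, to each vertex $y$ of $H$, with $C_y$ completely adjacent to $C_{y'}$ whenever $y\sim y'$. It maps $p$ to $p'_y=\sum_{x\in C_y}p_x$. A behavior is \emph{generated by $\LS_r$} if it is obtained from $r$-classical behaviors, on any graphs, by independent products, coarse-grainings and mixtures. This includes adaptive wirings, whose possible histories are pairwise exclusive events of the product.

\begin{proposition}\label{weak}
Let $G_1,\dots,G_n$ be graphs with $\alpha(G_j)\le r+1$, and let $w_j\ge0$ be weights on $G_j$. Every behavior $P$ on $G_1*\dots*G_n$ generated by $\LS_r$ satisfies
\begin{equation}\label{prodineq}
\langle w_1\otimes\dots\otimes w_n,P\rangle\le\prod_{j=1}^n\alpha(G_j,w_j).
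\end{equation}
In particular, if $\alpha(G)\le r+1$, every behavior on $G$ generated by $\LS_r$ is classical, and $\LS_r(G)=\NC(G)$.
\end{proposition}

\begin{proof}
Define convex sets $\LS_r^+\supseteq\LS_r$ by the same recursion as $\LS_r$, keeping only the first condition in Eq.~\eqref{cond}. By induction on $r$, they are closed under products and coarse-grainings. For products, use the certificate $Y\otimes Y'$, whose rows are products of rows. For a coarse-graining $p'=Ap$, use $AYA^T$, whose row $y$ is $\sum_{x\in C_y}AY_x$. It therefore suffices to prove Eq.~\eqref{prodineq} for $P\in\LS_r^+$. We do so by extending the convergence argument of Ref.~\cite{LS} to products.

Let $w=\bigotimes_jw_j$ and let $b$ be the right-hand side of Eq.~\eqref{prodineq}. For $r=0$ the product graph is complete, so $\sum_xP_x\le1$ and the claim holds. For $r\ge1$, take a certificate with rows $Y_x=P_xP^x$, where $P^x\in\LS^+_{r-1}$, and fix $x$ with $P_x>0$. Let $G_j'$ be $G_j$ with $x_j$ and its neighbors removed, so that $\alpha(G'_j)\le r$.

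The behavior $P^x$ is supported on $\prod_j(\{x_j\}\cup V(G'_j))$. Split this set according to $S=\{j:y_j=x_j\}$. Each nonempty part induces a disjunctive product of graphs with independence number at most $r$, and restriction to it is a coarse-graining. The induction hypothesis gives
\[
\langle w,P^x\rangle\le\sum_S\prod_{j\in S}w_j(x_j)\prod_{j\notin S}\alpha(G'_j,w_j)
=\prod_j\big[w_j(x_j)+\alpha(G'_j,w_j)\big]\le b.
\]
Hence $\langle w,P\rangle^2\le w^TYw=\sum_xw_xP_x\langle w,P^x\rangle\le b\,\langle w,P\rangle$, which proves Eq.~\eqref{prodineq}. The last assertion is the case $n=1$, because a convex corner is determined by its inequalities with nonnegative weights.
\end{proof}

Thus $\LS_1$ cannot generate a violation of the pentagon inequality ($\alpha=2$), and $\LS_2$ cannot generate a violation of the Clauser--Horne--Shimony--Holt inequality ($\alpha=3$). Any given contextual behavior $q$ on a graph $H$ is out of reach once $r\ge\alpha(H)-1$. Moreover, by Eq.~\eqref{prodineq}, the behavior $\eta\,q^{\otimes n}$ on $H^{*n}$ can then be generated only if the efficiency $\eta$ is exponentially small in $n$.

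Yan's construction for $n$ copies calls for a different graph. The complement of $G^{*n}$ is the strong power $\bar G^{\boxtimes n}$. Here two distinct vertices of $H^{\boxtimes n}$ are adjacent when they are equal or adjacent in \emph{every} coordinate. On this graph the exponential loss disappears.

\begin{proposition}\label{core}
For every graph $H$ and every $q\in\Q(H)$ there is a constant $K$ such that, for all $r\ge0$ and $n\ge2$,
\begin{equation}\label{coreeq}
e^{-Kr(n\ln n)^{2/3}}\;q^{\otimes n}\in\LS_r(H^{\boxtimes n}).
\end{equation}
\end{proposition}

The tensor power of a certificate for $q$ does not serve here, since it may have negative entries. We construct a replacement in the following lemma.

By Lemma~\ref{basic} we may discard the vertices where $q$ vanishes, so assume $q>0$. Let $V=V(H)$, $N=\max\{2,|V|\}$ and $s=\max_a1/q_a\ge1$. From a certificate $Y$ for $q$, define
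\[
M(a,b)=\frac{Y_{ab}}{q_aq_b},\qquad D(a,b)=\frac{\delta_{ab}}{q_a}.
\]
The matrix $D$ is the diagonal part of $M$, and a positive semidefinite matrix of order at most $N$ is dominated by $N$ times its diagonal part. Therefore
\begin{equation}\label{MD}
J\preceq M\preceq ND,\qquad |M(a,b)|\le s,\qquad M(a,b)=D(a,b)\ \text{ if $a=b$ or $a\sim b$}.
\end{equation}
For $S\subseteq[m]=\{1,\dots,m\}$ and $x,y\in V^m$, put $D_S(x,y)=\prod_{j\in S}D(x_j,y_j)$. Thus $D_\emptyset=J$ and $D_{[m]}=D^{\otimes m}$. Finally, fix an even integer $k\ge2$ with $2^k\ge6kN$, and set
\begin{equation}\label{consts}
t=(6kN)^{1/k}\in(1,2],\qquad c_m=N^{2sk^2}\,t^m .
\end{equation}

\begin{lemma}\label{kernel}
For every $m\ge0$ there is a real symmetric matrix $B_m$ indexed by $V^m$ such that:
\begin{enumerate}
\item[(i)] $B_m\ge0$, and $B_m(x,y)=0$ if $x$ and $y$ are equal or adjacent in $H^{\boxtimes m}$;
\item[(ii)] $B_m+c_mD_{[m]}\succeq J$;
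\item[(iii)] $B_m\le\sum_{S\subseteq[m]}a_SD_S$ for some numbers $a_S\ge0$ with $\sum_Sa_S\le c_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$. For $m<2sk^2$ take $B_m=0$. Then (i) and (iii) are trivial, and (ii) follows from $J\preceq N^mD^{\otimes m}$.

Let $m\ge2sk^2$. Define the coordinate averages
\[
u(x,y)=\frac1m\sum_{j=1}^mM(x_j,y_j),\qquad v(x,y)=\frac1m\sum_{j=1}^mD(x_j,y_j),
\]
and the matrix
\begin{equation}\label{beta}
\beta=u^k-v^k-k\,v^{k-1}(u-v).
\end{equation}
All products and powers of $u$ and $v$ in this proof are entrywise. Since $k$ is even, the function $z\mapsto z^k$ lies above its tangent lines, so $\beta\ge0$. By Eq.~\eqref{MD}, $u(x,y)=v(x,y)$ for equal or adjacent $x$ and $y$, so $\beta$ vanishes on these pairs. From $|u|,|v|\le s$ we also get
\begin{equation}\label{betabound}
\beta\le2ks^kJ\le\tfrac12c_mJ,
\end{equation}
where we used $c_m\ge2^{sk^2}2^{k^2}\ge s^k\cdot4k$.

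Equation~\eqref{MD} gives $J\preceq u\preceq Nv$, and clearly $v\succeq0$. By the Schur product theorem, $u^k=(J+(u-J))^k\succeq J$, and hence
\begin{equation}\label{betapsd}
\beta+kNv^k=u^k+k\,v^{k-1}(Nv-u)+(k-1)v^k\succeq J.
\end{equation}
The extra term $kNv^k$ need not vanish on edges. We remove it by recursion.

Draw $j_1,\dots,j_k$ independently and uniformly from $[m]$, and let $S=\{j_1,\dots,j_k\}$. Then $v^k(x,y)=\EE\prod_iD(x_{j_i},y_{j_i})$. For each draw, this product equals $D_S(x,y)$ times a function of $x_S$ that is at most $s^{k-|S|}$. The matrix $D_S$ is block diagonal, with one constant positive block for each value of $x_S$. Consequently
\begin{equation}\label{vk}
v^k\preceq\EE\big[s^{k-|S|}D_S\big].
\end{equation}

The exponent $k-|S|$ counts the draws that repeat an earlier one. Given the earlier draws, each repetition has probability at most $k/m$. Thus $\EE[(st)^{k-|S|}]\le(1+stk/m)^k\le e^{2sk^2/m}\le e$, and
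\begin{equation}\label{budget}
kN\,\EE\big[s^{k-|S|}c_{m-|S|}\big]=c_m\,\frac{kN}{t^k}\,\EE\big[(st)^{k-|S|}\big]\le\frac e6\,c_m\le\frac12c_m .
\end{equation}

Since $|S|\ge1$, we may define
\begin{equation}\label{recursion}
B_m=\beta+kN\,\EE\big[s^{k-|S|}B^S\big],\qquad
B^S(x,y)=D_S(x,y)\,B_{m-|S|}(x_{S^c},y_{S^c}).
\end{equation}
This matrix is nonnegative. If $x$ and $y$ are equal or adjacent, so are $x_{S^c}$ and $y_{S^c}$, and every term vanishes. This proves (i).

Tensoring (ii) for $m-|S|$ with $D^{\otimes|S|}$ gives $B^S+c_{m-|S|}D_{[m]}\succeq D_S$. Combining this with Eqs.~\eqref{budget}, \eqref{vk} and~\eqref{betapsd}, in that order, we obtain (ii):
\[
B_m+c_mD_{[m]}\succeq\beta+kN\,\EE\big[s^{k-|S|}D_S\big]\succeq\beta+kNv^k\succeq J .
\]

By (iii) for $m-|S|$, the matrix $B^S$ is entrywise at most a nonnegative combination of matrices $D_{S'}$ with total coefficient at most $c_{m-|S|}$. By Eqs.~\eqref{betabound} and~\eqref{budget}, each of the two terms of $B_m$ then contributes a total coefficient of at most $c_m/2$. This proves (iii).
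\end{proof}

\begin{proof}[Proof of Proposition~\ref{core}]
We pay one fixed factor per level, a strategy familiar from the work of Feige and Krauthgamer on random graphs~\cite{FK}. Specifically, we prove by induction on $r$ that
\begin{equation}\label{induct}
(2c_m)^{-r}q^{\otimes m}\in\LS_r(H^{\boxtimes m})\qquad\text{for all }m\ge0,
\end{equation}
where $H^{\boxtimes0}$ is a single vertex and $q^{\otimes0}=1$. For $r=0$, the matrix $Y^{\otimes m}$ is a certificate.

Assume Eq.~\eqref{induct} for $r$ and fix $m$. Put $\eta=(2c_m)^{-r}$, $\eta'=\eta/(2c_m)$ and $P=\eta'q^{\otimes m}$. Define
\[
W_{xy}=P_x\delta_{xy}+P_x\,B_m(x,y)\,P_y .
\]
By (i), $W$ has diagonal $P$ and vanishes on edges. By (ii) and $1/\eta'\ge c_m$,
\[
W-PP^T=\operatorname{diag}(P)\,\big(B_m+D_{[m]}/\eta'-J\big)\operatorname{diag}(P)\succeq0 .
\]
So $W$ is a certificate for $P$. It remains to check Eq.~\eqref{cond}.

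We have $W_x=P_x(e_x+R^x)$, where $R^x_y=B_m(x,y)P_y$. For $S\subseteq[m]$ let
\[
T^{x,S}_y=\eta\,D_S(x,y)\,(q^{\otimes m})_y=\eta\prod_{j\in S}\delta_{x_jy_j}\prod_{j\notin S}q_{y_j}.
\]
This is the behavior $\eta\,q^{\otimes(m-|S|)}$ on the induced subgraph $\{y:y_S=x_S\}\cong H^{\boxtimes(m-|S|)}$, extended by zeros. Since $c_{m-|S|}\le c_m$, the induction hypothesis and Lemma~\ref{basic} show that $T^{x,S}$ is $r$-classical. By (i) and (iii),
\[
0\le R^x\le\sum_S\frac{a_S}{2c_m}\,T^{x,S},
\]
and the coefficients sum to less than one. Hence $R^x$ is $r$-classical. It vanishes on $x$ and its neighbors, so $e_x+R^x$ is $r$-classical too. This is the first condition in Eq.~\eqref{cond}.

In particular, all entries of $e_y+R^y$ are at most one, so $0\le W_{xy}=W_{yx}\le P_y$. Since $P_x\le1/2$,
\[
0\le\frac{P-W_x}{1-P_x}\le2P\le\eta\,q^{\otimes m}.
\]
This gives the second condition and completes the induction.

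Finally, take $m=n$ and let $k$ be the least admissible integer with $k\ge(n\ln n)^{1/3}$. Then
\[
\ln(2c_n)=\ln2+2sk^2\ln N+\frac nk\ln(6kN)\le K(n\ln n)^{2/3},
\]
with $K$ depending only on $N$ and $s$.
\end{proof}

Proposition~\ref{core} has a consequence for zero-error information theory. The Lov\'asz number bounds the Shannon capacity $\lim_n\alpha(H^{\boxtimes n})^{1/n}$ from above~\cite{Lovasz}, and one might hope for a better bound by applying a tighter relaxation to the strong powers. Let $\ell_r(H,w)$ be the maximum of $\langle w,\cdot\rangle$ over $\LS_r(H)$. Schrijver's number $\vartheta^-(H)$ is the maximum of $\sum_{x,y}X_{xy}$ over matrices $X\succeq0$ of trace one that are entrywise nonnegative and vanish on edges~\cite{Schrijver}. It is known that $\vartheta^-$ can be strictly supermultiplicative under the strong product~\cite{Cubitt,ADRSW}. To our knowledge, its growth rate had not been determined.

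\begin{corollary}\label{shannon}
For every graph $H$, all weights $w\ge0$ and every $r$,
\[
\lim_{n\to\infty}\ell_r(H^{\boxtimes n},w^{\otimes n})^{1/n}=\vartheta(H,w),\qquad
\lim_{n\to\infty}\vartheta^-(H^{\boxtimes n})^{1/n}=\vartheta(H).
\]
\end{corollary}

\begin{proof}
Both parameters are at most $\vartheta$, and $\vartheta(H^{\boxtimes n},w^{\otimes n})=\vartheta(H,w)^n$~\cite{Lovasz,Knuth}. For the first lower bound, apply Proposition~\ref{core} to a behavior $q$ attaining $\vartheta(H,w)$. For the second, let $P\in\LS_1$ be nonzero, with a certificate $Y$ satisfying Eq.~\eqref{cond}. Then $Y\ge0$, so $Y/\tr Y$ is feasible for $\vartheta^-$, with value at least $\sum_xP_x$. Thus $\vartheta^-\ge\ell_1$.
\end{proof}

We can now state the central result.

\begin{result}
Let $p$ be a post-quantum behavior on a graph $G$, and let $r$ be any nonnegative integer. For all sufficiently large $n$, the EP applied to $n$ independent copies of $p$ and one independent experiment with graph $\bar G^{\boxtimes n}$ forbids an $r$-classical behavior of the latter. Moreover, for every $G$ and $r$,
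\begin{equation}\label{main}
\Q(G)=\big\{p\ge0:\ p^{\otimes n}\in\abl\LS_r(\bar G^{\boxtimes n})\ \text{ for all }n\ge1\big\}.
\end{equation}
Hence, if the EP holds, experiments can be repeated and combined independently, and the $r$-classical behaviors are accessible for at least one value of $r$, then no post-quantum behavior is accessible.
\end{result}

\begin{proof}
Let $p\ge0$ lie outside $\Q(G)$. By Eq.~\eqref{duality} there is $q\in\Q(\bar G)$ with $\lambda=\langle p,q\rangle>1$. Let $P_n$ be the $r$-classical behavior in Eq.~\eqref{coreeq}, with $H=\bar G$. Then
\begin{equation}\label{violation}
\langle p^{\otimes n},P_n\rangle=\exp\!\big[\,n\ln\lambda-Kr(n\ln n)^{2/3}\big]\longrightarrow\infty .
\end{equation}
The graphs $G^{*n}$ and $\bar G^{\boxtimes n}$ are complementary, so Ineq.~\eqref{yan} is violated for all large $n$.

Conversely, if $p\in\Q(G)$, then $p^{\otimes n}\in\Q(G^{*n})=\abl\Q(\bar G^{\boxtimes n})\subseteq\abl\LS_r(\bar G^{\boxtimes n})$.
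\end{proof}

The result of NVT corresponds to $r=0$, where one copy suffices. It leaves open that a post-quantum behavior might be accommodated by giving up only some nearly extremal quantum behaviors. The Main Result shows that, for a repeatable experiment, behaviors must be given up in every level of the hierarchy.

By Proposition~\ref{weak}, no particular contextual behavior is needed as a premise: for any finite list of them there is an $r$ such that $\LS_r$ generates none. For example, the EP and $\LS_2$ imply Tsirelson's bound, although $\LS_2$ cannot produce any violation of the corresponding inequality. The premise can be weakened further, because $K$ in Eq.~\eqref{violation} does not depend on $r$. One may let $r$ grow with $n$, for instance as $n^{1/4}$. One may also require $P_n$ only for infinitely many $n$, and only up to an additional loss factor $e^{-o(n)}$.

Our premise still involves arbitrarily large experiments. For a premise that tolerates loss, this is unavoidable. The next statement extends Navascu\'es' observation by combining Haemers' rank bound~\cite{Haemers} with an elementary form of Vrana's interpolation between bounds on the Shannon capacity~\cite{Vrana}.

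\begin{proposition}\label{limit}
For every integer $N\ge2$ and every $0<\eta<1$ there is a post-quantum behavior $p$ with the following property. The EP holds for every finite independent product whose factors are copies of $p$, classical behaviors, or behaviors $\eta q$ with $q$ quantum on a graph with at most $N$ vertices. In particular, $\LS_r$ cannot be replaced by $\bigcap_r\LS_r=\NC$ in the Main Result.
\end{proposition}

\begin{proof}
Let $G$ be the Schl\"afli graph, which has $27$ vertices and $\vartheta(G)=3$. If $A$ is the adjacency matrix of $\bar G$, then $F=I-A$ has unit diagonal, vanishes on the edges of $G$, and has rank $7$~\cite{Haemers}. On a clique of $G^{*n}$, the matrix $F^{\otimes n}$ restricts to an identity matrix. Such a clique therefore has at most $7^n$ vertices.

Choose $\varepsilon\in(0,1)$ with $N^{-\varepsilon}\ge\eta$, and let $p$ have all entries equal to $9^{-(1-\varepsilon)}7^{-\varepsilon}$. These entries sum to more than $3$, so $p$ is post-quantum. Each allowed factor is entrywise at most $a^{1-\varepsilon}h^{\varepsilon}$, where $a$ is quantum and $h$ is either classical or the constant $1/7$ on $G$. For $p$, take the constants $a=1/9$ and $h=1/7$; the former is quantum because $G$ is vertex-transitive. For $\eta q$, take $a=q$ and the constant $h=1/N$. For a classical factor, take both equal to that factor.

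The product of the vectors $a$ is quantum, so it satisfies the EP. The product of the vectors $h$ does too. To see this, assume by linearity that its classical factors are deterministic. Two events of nonzero weight can then be exclusive only through one of the, say, $n$ copies of $G$. A clique thus contains at most $7^n$ of them, each of weight $7^{-n}$. H\"older's inequality on each clique completes the proof.
\end{proof}

The use of several copies cannot be avoided either. This is related to the question with which NVT close their paper. A theory, in their sense, assigns a set $\mathrm U(G)$ of behaviors to each graph, and it is self-dual if $\mathrm U(\bar G)=\abl\mathrm U(G)$ for all $G$. They ask whether any theory other than the quantum one is self-dual. At the level of correlation sets, the answer is yes.

\begin{proposition}\label{selfdual}
For every $r\ge2$ there is a self-dual theory with $\LS_r(G)\subseteq\mathrm U(G)\subseteq\mathrm E_1(G)$ for all $G$ that contains a post-quantum behavior. In contrast, $\Q$ is the only self-dual theory that contains some $\LS_r$ and is closed under independent products.
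\end{proposition}

\begin{proof}
For convex corners $A$ and $B$ with nonempty interior, let $A\#B$ be the convex corner of all entrywise geometric means $\sqrt{ab}$, with $a\in A$ and $b\in B$. Lozanovskii's duality theorem for Calder\'on products~\cite{Loz} states, in finite dimension, that $\abl(A\#B)=(\abl A)\#(\abl B)$. Define
\[
\mathrm U(G)=\LS_r(G)\,\#\,\abl\LS_r(\bar G).
\]
Then $\abl\mathrm U(G)=(\abl\LS_r(G))\,\#\,\LS_r(\bar G)=\mathrm U(\bar G)$. By Eq.~\eqref{duality}, $\LS_r(G)\subseteq\abl\LS_r(\bar G)\subseteq\mathrm E_1(G)$, which gives the two inclusions.

Let $G$ be the complement of the heptagon. Since $\alpha(G)=2$ and $\alpha(\bar G)=3$, Proposition~\ref{weak} gives $\mathrm U(G)=\NC(G)\,\#\,\mathrm E_1(G)$. This set contains the constant behavior $\sqrt{(2/7)(1/3)}$. Its entries sum to $\sqrt{14/3}>2.16$, whereas $\vartheta(G)=1+1/\cos(\pi/7)<2.11$~\cite{Lovasz}.

Now let $\mathrm U\supseteq\LS_r$ be any self-dual theory closed under products, and let $p\in\mathrm U(G)$. Then $p^{\otimes n}\in\mathrm U(G^{*n})=\abl\mathrm U(\bar G^{\boxtimes n})\subseteq\abl\LS_r(\bar G^{\boxtimes n})$ for all $n$. Equation~\eqref{main} gives $\mathrm U\subseteq\Q$ on every graph, and taking anti-blockers gives $\mathrm U\supseteq\Q$.
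\end{proof}

The first theory in Proposition~\ref{selfdual} contains all $r$-classical behaviors and satisfies Ineq.~\eqref{yan} for every complementary pair. So Yan's construction with a single copy cannot yield the Main Result for $r\ge2$.

\section{Conclusion}

We have shown that the EP excludes all post-quantum behaviors under a much weaker accessibility premise than that of Refs.~\cite{ATC,NVT}. For independently repeatable experiments, any one level of the Lov\'asz--Schrijver hierarchy can replace the quantum set. These levels decrease to the classical set on every graph, and level $r$ generates no contextuality on graphs with independence number at most $r+1$ (Proposition~\ref{weak}). The exact quantum boundary on such graphs is therefore derived from behaviors that cannot leave the classical polytope there. The underlying reason is that each level has the same exponential growth rate as the Lov\'asz number on strong powers (Proposition~\ref{core} and Corollary~\ref{shannon}).

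Three questions remain open. First, our proof uses the freedom to choose a new certificate after each conditioning, so it does not extend directly to the stronger Lasserre hierarchy. Does Corollary~\ref{shannon} hold there? Second, Proposition~\ref{limit} needs a nonzero loss. Can finitely many exactly realized quantum behaviors, available in unlimited supply, exclude all post-quantum ones? Third, is quantum theory the only self-dual theory closed under independent products? By Proposition~\ref{selfdual}, this holds if and only if every such theory contains the $r$-classical behaviors for some $r$.

\end{document}
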